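\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
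\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\DT}{\mathrm{DT}}

\title{Kac polynomials and the determinant\\ of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hausel, Letellier and Rodriguez-Villegas computed the character of a Weyl
group on the cohomology of certain quiver varieties, and deduced Kac's
positivity conjecture. We give a simpler proof of their theorem. The
anti-invariants of each Young subgroup are read off from a Milnor fibre of the
determinant of the moment map, and a single Gauss sum turns the point count of
this fibre into a Kac polynomial. No Deligne--Lusztig theory, perverse sheaves
or hyperk\"ahler geometry is needed.
\end{abstract}

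\section{The main results}

Fix a quiver $\Gamma$ with vertices $I=\{1,\dots,r\}$ and a finite set of arrows
$\Omega$; loops and multiple arrows are allowed. Kac \cite{Kac} proved that the
isomorphism classes of absolutely indecomposable representations over $\F_q$ of
a given dimension $\vv\neq0$ are counted by a polynomial $A_\vv(q)$, and he
conjectured that its coefficients are non-negative. Crawley-Boevey and Van den
Bergh \cite{CV} proved this for indivisible $\vv$. Hausel, Letellier and
Rodriguez-Villegas \cite{HLV} obtained the general case from a stronger
theorem, which we now recall.

One side of the theorem is a refinement of Hua's generating function
\cite{Hua}. Let $\cP$ be the set of partitions, let $m_k(\nu)$ be the number of
parts of $\nu$ equal to $k$, and put
$\langle\nu,\nu'\rangle=\sum_{k,l}\min(k,l)m_k(\nu)m_l(\nu')$. In the notation
of \cite{Mac}, the transformed Hall--Littlewood functions are
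$\tilde H_\nu=\sum_\lambda q^{n(\nu)}K_{\lambda\nu}(q^{-1})s_\lambda$. With one
infinite set of variables $\x_i$ for each vertex, define
\begin{equation}\label{series}
\Xi(\x;q):=\sum_{(\nu^1,\dots,\nu^r)\in\cP^r}
\frac{\prod_{i\to j\in\Omega}q^{\langle\nu^i,\nu^j\rangle}\,
      \prod_i\tilde H_{\nu^i}(\x_i;q)}
{\prod_iq^{\langle\nu^i,\nu^i\rangle}\prod_k\prod_{j=1}^{m_k(\nu^i)}(1-q^{-j})},
\qquad \bH:=(q-1)\Log\Xi.
\end{equation}
Here $L=\Log\Xi$ means $\log\Xi=\sum_{e\geq1}L(\x^e;q^e)/e$. Let $\cP_\vv$ be
the set of $\bmu=(\mu^1,\dots,\mu^r)\in\cP^r$ with $|\mu^i|=v_i$. Write
$s_\bmu$ and $h_\bmu$ for the corresponding products of Schur functions and of
complete symmetric functions, and put
$\bH^s_\bmu(q):=\langle\bH,s_\bmu\rangle$, using the Hall pairing.

The other side is geometric. Let $R$ be the space of representations of
$\Gamma$ on $V=\bigoplus_iV_i$, where $V_i=\C^{v_i}$. Its dual $R^*$ is the
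space of representations of the opposite quiver. The group
$G=\prod_i\mathrm{GL}(V_i)$, with Lie algebra $\fg$, acts on $R\times R^*$ with
moment map
\[
\Phi(x,y)=\sum_{\gamma\in\Omega}[x_\gamma,y_\gamma]\in\fg .
\]
Put $n=|\vv|=\sum_iv_i$ and let $\ft\subset\C^n$ be the space of diagonal
elements of $\fg$ of total trace zero. Call $\sigma\in\ft$ \emph{generic} if its
coordinates at each vertex are distinct and no proper non-empty subset of its
$n$ coordinates has sum zero. If $\cO$ is the adjoint orbit of a generic
$\sigma$, then
\[
\cQ:=\Phi^{-1}(\cO)/\!/G
\]
is the quiver variety $\cQ_{\tilde\vv}$ of \cite{HLV}. The group
$W=\prod_iS_{v_i}$ acts on $H^*_c(\cQ)=H_c^*(\cQ;\C)$ by monodromy in $\cO$
\cite{Nak,Maf}; we construct this action in \S\ref{weyl}. Let $\chi^\bmu$ be the
irreducible character of $W$ with Frobenius characteristic $s_\bmu$, and let
$\epsilon$ be the sign character. For a representation $U$ of a finite group
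and an irreducible character $\chi$, we write $U_\chi$ for the multiplicity
space of $\chi$ in $U$.

Finally, for $\bmu\in\cP_\vv$ let $\cF_\bmu$ be the variety of tuples $F$ of
flags $V_i=F^i_0\supset F^i_1\supset\cdots$ whose successive quotients have
dimensions $\mu^i_1,\mu^i_2,\dots$. A point of $R\times\cF_\bmu$ is a
representation of a quiver $\Gamma_\bmu$, which is $\Gamma$ with a leg at each
vertex $i$ carrying the non-zero spaces $F^i_1,F^i_2,\dots$ and their
inclusions. Let $\vv_\bmu$ be its dimension vector and $A_\bmu(q)$ the Kac
polynomial of $(\Gamma_\bmu,\vv_\bmu)$. One minus the value of the Tits form
on $\vv_\bmu$ is
\begin{equation}\label{dim}
d_\bmu:=1+\dim R+\dim\cF_\bmu-\dim G .
\end{equation}
Complete flags correspond to $1^\vv=((1^{v_1}),\dots,(1^{v_r}))$, and we put
$d:=d_{1^\vv}$.

\begin{theorem}[{\cite[Theorem 1.4]{HLV}}]\label{main}
Let $\bmu\in\cP_\vv$.

(i) The odd cohomology of $\cQ$ vanishes, and
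\[
\bH^s_\bmu(q)=\sum_i\dim\big(H^{2i}_c(\cQ)_{\epsilon\chi^\bmu}\big)\,q^{i-d}.
\]

(ii) If $\vv_\bmu$ is a root of $\Gamma_\bmu$, then $\bH^s_\bmu$ is monic of
degree $d_\bmu$; otherwise it is zero. It equals $1$ exactly when $\vv_\bmu$ is
a real root.
\end{theorem}

Let $\DT_\vv(q)$ be the refined Donaldson--Thomas invariant of the double of
$\Gamma$ (see \S\ref{dt}).

\begin{corollary}[\cite{HLV}]\label{cor}
We have
\[
A_\vv(q)=\sum_i\dim\big(H_c^{2i}(\cQ)_\epsilon\big)q^{i-d},\qquad
\DT_\vv(q)=\sum_i\dim\big(H_c^{2i}(\cQ)^W\big)q^{i-d}.
\]
In particular Kac's positivity conjecture holds.
\end{corollary}

The proof in \cite{HLV} finds the trace of each $w\in W$ by counting the points
of a $w$-twisted form of $\cQ$. This requires the Fourier transforms of the
non-split regular semisimple orbits, which come from Deligne--Lusztig induction
\cite{Le1}, and then a calculation with Green functions. The action of $W$ is
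built with hyperk\"ahler geometry and must be carried over to positive
characteristic. Dobrovolska, Ginzburg and Travkin \cite{DGT} gave a second
approach, through factorization sheaves and Springer theory. Davison \cite{Da}
derived the positivity of $A_\vv$ from the cohomological integrality theorem,
and Davison and Hennecart \cite{DH} have recently identified the sign component
with BPS cohomology.

We count no twisted form of $\cQ$. Instead we consider the varieties
\[
Y_\bmu:=\{(x,y,F)\in R\times R^*\times\cF_\bmu\mid
\Phi(x,y)\text{ preserves }F,\ \det\Phi(x,y)=1\},
\]
on which the $n$-th roots of unity act by scaling $y$. Up to a shift, a
primitive eigenspace in $H_c^*(Y_\bmu)$ turns out to be the space of
anti-invariants of the Young subgroup $W_\bmu=\prod_{i,j}S_{\mu^i_j}$ in
$H^*_c(\Phi^{-1}(\cO))$ (Theorem~\ref{milnor}). The sign appears because
permuting the coordinates of a Fermat hypersurface multiplies its volume form
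by $\epsilon$. The trace of Frobenius on the same eigenspace is the sum of a
multiplicative character of $\det\Phi$, and a Gauss sum shows that this is an
explicit multiple of $A_\bmu(q)$ (Proposition~\ref{sum}).

\begin{remark}
1. Besides the general formalism of sheaf cohomology, including the trace
formula and the Weil conjectures, we quote five things: the existence of framed
quiver moduli, the Bia{\l}ynicki-Birula decomposition, the Hodge theory of a
Fermat hypersurface and its subvarieties, the description of $\tilde H_\nu$ as a
count of flags, and Kac's theorem on $A_\vv$. Each is stated where it is used.
No result of \cite{HLV} is assumed.

2. The new step is the use of $Y_\bmu$; several of the supporting arguments are
borrowed. Proposition~\ref{family} follows Nakajima's appendix to \cite{CV}
(see also \cite{HV}). The stratification in Lemma~\ref{cyclic} is of the kind
used in \cite{ER} and \cite[\S3]{CV}. That partial flags should compute
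$W_\bmu$-invariants is familiar from Springer theory \cite{BM}. Formula
\eqref{burnside} is, for trivial flags, due to Letellier \cite{Le2}; compare
also the use of inertia stacks in \cite{DGT}. The Gauss sum \eqref{gauss} is
classical for $\mathrm{GL}_n$ \cite{Ko}, and we evaluate it by averaging as in
\cite{LH}. The passage from (i) to (ii) and to the corollary is essentially
that of \cite{HLV}.
\end{remark}

\section{Proof of Theorem \ref{main}}

If $n=1$ and the supporting vertex has $g$ loops, then $\cQ=\C^{2g}$, $W=1$,
$d=g$ and $\bH^s_\bmu=A_\bmu=q^g$, so the theorem is clear. We assume from now
on that $n\geq2$ and $v_1>0$.

Let $C_n$ be the group of $n$-th roots of unity. Choose a generic $\sigma$ with
rational coordinates. We fix an isomorphism $\overline{\mathbb Q}_\ell\cong\C$
and identify singular with $\ell$-adic cohomology. We also fix a number field
$K\supset C_n$, enlarged when necessary, as a field of definition. The word
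``Galois'' refers to $\mathrm{Gal}(\overline K/K)$.

\subsection{The family of quiver varieties}

For $F\in\cF_\bmu$ let $P_F\subset G$ be its stabilizer and $\fp_F$ the Lie
algebra of $P_F$. The nilradical $\fu_F$ of $\fp_F$ is the orthogonal of
$\fp_F$ for the trace form. For $X\in\fg$ we have
\begin{equation}\label{adj}
\Tr\big(X\Phi(x,y)\big)=\sum_\gamma\Tr\big([X,x_\gamma]y_\gamma\big)
=-\sum_\gamma\Tr\big([X,y_\gamma]x_\gamma\big).
\end{equation}
Write $z=(x,y)$ and put
\[
Z_\bmu:=\{(z,F)\in R\times R^*\times\cF_\bmu\mid\Phi(z)\in\fp_F\},
\qquad Z:=Z_{1^\vv}.
\]
Reading the eigenvalues of $\Phi(z)$ along $F$ gives a map $Z\to\ft$. For a
complete flag $F$ let $L_F$ be its line in $V_1$. Let $Z'\subset Z$ be the open
subset where $L_F$ generates $V$ under the $x_\gamma$ and $y_\gamma$, and let
$\pi:Z'\to\ft$ be the eigenvalue map.

The pairs $(z,u)$ in which $u\in V_1$ generates $V$ form a principal $G$-bundle
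over a variety that is projective over $(R\times R^*)/\!/G$ \cite{King,ER}. In
the associated bundle of complete flags, the conditions $u\in L_F$ and
$\Phi(z)\in\fp_F$ define a closed subvariety $\cM$. Thus $\cM$ is projective
over $(R\times R^*)/\!/G$, the map $Z'\to\cM$ is a principal bundle for
$\bar G=G/\Gm$, and $\pi$ descends to $\bar\pi:\cM\to\ft$.

The trace of $\Phi(z)$ on any subrepresentation of $z$ is zero. Hence over the
set $\ft^\gen$ of generic elements every $z$ is simple, and $Z'$ coincides with
$Z$. Moreover $F$ is then just an ordering of the eigenlines of $\Phi(z)$ at
each vertex. So
\[
E:=\pi^{-1}(\sigma)=\Phi^{-1}(\cO),\qquad \bar\pi^{-1}(\sigma)=\cQ.
\]

\begin{proposition}\label{family}
The sheaves $R^k\bar\pi_!\C$ are constant on $\ft$. At almost every prime of
$K$, with residue field $\F_q$, the eigenvalues of Frobenius on $H^k_c(\cQ)$
have absolute value $q^{k/2}$.
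\end{proposition}

\begin{proof}
We first show that $\pi$, and hence $\bar\pi$, is smooth. Fix $F$ and let
$\fg^0\subset\fg$ be the subspace of total trace zero. It suffices that
$\Phi:R\times R^*\to\fg^0/\fu_F$ be a submersion wherever $L_F$ generates. By
\eqref{adj}, a linear form killing the image of the differential at $z$ is given
by some $X\in\fp_F$, modulo scalars, that commutes with $z$. This $X$ acts on
$L_F$ by a scalar, hence on $V$ by the same scalar, as required.

Now let $t\in\Gm$ act by $z\mapsto tz$. This contracts $(R\times R^*)/\!/G$ to a
point. So limits as $t\to0$ exist in $\cM$, and the components $B$ of the fixed
locus are smooth and projective. By the theorem of Bia{\l}ynicki-Birula
(\cite[Theorem 4.1]{BB}, \cite[\S1.2]{HV}), $\cM$ has a filtration by closed
subsets whose successive differences are the attracting sets $\cM_B$. Locally
over $B$, the set $\cM_B$ is equivariantly the product of $B$ with the
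positive weight part $T_1\oplus T_2\oplus\cdots$ of a tangent space. Since
$\bar\pi$ has weight $2$, it takes the form
\[
\bar\pi(b,t_1,t_2,\dots)=l_b(t_2)+Q_b(t_1)
\]
with $l_b$ linear and $Q_b$ quadratic. Smoothness at $b$ says that $l_b$ is onto.
Hence $\cM_B\to B\times\ft$ is a locally trivial fibration in affine spaces, of
dimension $e$ say, and $R^k(\bar\pi|_{\cM_B})_!\C$ is constant with stalk
$H^{k-2e}(B)(-e)$. This stalk is pure of weight $k$ by \cite{Weil}. Both claims
follow from the long exact sequences of the filtration, as $\ft$ is simply
connected.
\end{proof}

\subsection{Weyl group action}\label{weyl}

Over $\ft^\gen$, the group $W$ acts on $Z'$ and on $\cM$ by reordering the
eigenlines, and this covers its action on $\ft^\gen$. It therefore acts on
\[
H^0(\ft^\gen,R^k\bar\pi_!\C)=H^k_c(\cQ).
\]
This is the action in Theorem~\ref{main}, defined as in \cite[\S2.2]{HLV}. It
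commutes with the Galois action.

Since $\bar G$ is connected, the bundle $Z'\to\cM$ gives a spectral sequence of
sheaves $R^a\bar\pi_!\C\otimes H^b_c(\bar G)\Rightarrow R^{a+b}\pi_!\C$, which is
$W$-equivariant over $\ft^\gen$. So the sheaves $R^k\pi_!\C$ are also constant
on $\ft$, and $W$ acts on $H_c^*(E)$ in the same way. Taking alternating sums,
we get an identity of virtual representations of $W$ and the Galois group,
\begin{equation}\label{bundle}
[H^*_c(E)]=[H^*_c(\cQ)]\cdot[H^*_c(\bar G)],
\end{equation}
in which $W$ acts trivially on the last factor.

\subsection{The Milnor fibres of $\det\Phi$}

From here on $\Gm$ acts on $Z_\bmu$ by $t\cdot(x,y,F)=(x,ty,F)$, and on $\ft$ by
scalar multiplication. The subgroup $C_n$ preserves $Y_\bmu$ and
\[
D:=\{\tau\in\ft\mid\tau_1\cdots\tau_n=1\}.
\]
The variety $D$ is a $C_n$-covering of the complement of the coordinate
hyperplanes in $\mathbb P(\ft)$. Both $D$ and its dense open subset
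$D^\circ:=D\cap\ft^\gen$ are smooth and affine of dimension $n-2$. Let $\xi$ be
the faithful character $\zeta\mapsto\zeta^{-1}$ of $C_n$, and let $C_n$ act on
cohomology by pull-back. This subsection proves the following.

\begin{theorem}\label{milnor}
The space $\Lambda:=H^*_c(D)_\xi$ is a line in degree $n-2$, and there are
isomorphisms of Galois modules
\[
H_c^{k+n-2}(Y_\bmu)_\xi\cong
\Lambda\otimes\big(H^k_c(E)\otimes\epsilon\big)^{W_\bmu}.
\]
\end{theorem}

Put $Y:=Y_{1^\vv}$ and $Y':=Y\cap Z'$. Let $Y^\circ\subset Y'$ and
$Y_\bmu^\circ\subset Y_\bmu$ be the open subsets where the eigenvalues of
$\Phi$ are generic.

\begin{lemma}\label{cyclic}
Extension by zero $H_c^*(Y')_\xi\to H^*_c(Y)_\xi$ is an isomorphism.
\end{lemma}

\begin{proof}
We show that $H^*_c(Y\setminus Y')_\xi=0$. Stratify $Y\setminus Y'$ by the
dimension vector of the subrepresentation $S$ generated by $L_F$. Each stratum
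maps $C_n$-invariantly to a variety of pairs $(F,S)$. By the Leray spectral
sequence it is enough to prove the vanishing for one fibre of this map.

So fix $F$ and $S$, with $0<s:=\dim S<n$. Choose a graded complement $S'$ to $S$
such that $F$ is the direct sum of its intersections with $S$ and $S'$, and
write
\[
z=\begin{pmatrix}z_1&b\\0&z_2\end{pmatrix}.
\]
Let $T$ be the variety of pairs $(z_1,z_2)$ such that $L_F$ generates $S$, each
$\Phi(z_j)$ preserves the induced flag, and $\det\Phi(z_1)\det\Phi(z_2)=1$. Our
fibre consists of the $z$ with $(z_1,z_2)\in T$ for which the off-diagonal
block of $\Phi(z)$ vanishes in
\[
\Hom(S',S)\big/\big(\fp_F\cap\Hom(S',S)\big),
\]
where $\Hom$ denotes graded maps. This block is linear in $b$. A linear form on
the quotient that vanishes for all $b$ is an element
$X\in\fu_F\cap\Hom(S,S')$ which, by \eqref{adj}, intertwines $z_1$ with $z_2$.
Since $X$ kills $L_F$, it is zero. The linear map is therefore onto, and the
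fibre is a $C_n$-equivariant vector bundle over $T$.

The group $J=\{(t_1,t_2)\in\Gm^2\mid t_1^st_2^{n-s}=1\}$ acts on $T$ by scaling
the $y$-components of $z_1$ and $z_2$ separately, and $C_n$ acts through its
diagonal embedding in $J$. Now $J$ has $\gcd(s,n)<n$ components. So some
$\zeta\neq1$ in $C_n$ lies in the identity component, and acts trivially on
$H^*_c(T)$. As $\xi(\zeta)\neq1$, we get $H_c^*(T)_\xi=0$.
\end{proof}

\begin{lemma}\label{fermat}
The space $\Lambda$ is a line in degree $n-2$ on which $W$ acts by $\epsilon$.
The map $H_c^{n-2}(D^\circ)_\xi\to\Lambda$ is onto.
\end{lemma}

\begin{proof}
Let $X\subset\mathbb P^{n-1}$ be the Fermat hypersurface $\sum_ju_j^n=0$, with
its action of $C_n^n$. It is classical that the non-trivial characters in
$H^*(X)$ are the $\prod_j\zeta_j^{a_j}$ with $0<a_j<n$ and $n\mid\sum_j a_j$,
each occurring once \cite[\S7]{Fermat}. Take $\alpha=\prod_j\zeta_j$. The line
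$H^*(X)_\alpha$ is spanned by the holomorphic volume form
\[
\omega=\operatorname{Res}\,
\frac{\sum_j(-1)^ju_j\,du_1\wedge\cdots\widehat{du_j}\cdots\wedge du_n}
{u_1^n+\dots+u_n^n},
\]
and permutations of the coordinates multiply $\omega$ by their sign.

The formula $\tau_j=u_j^n/(u_1\cdots u_n)$ identifies $D$ with
$X^\times/\ker\alpha$, where $X^\times\subset X$ is the set on which no
coordinate vanishes. Hence $\Lambda=H_c^*(X^\times)_\alpha$. Stratify
$X\setminus X^\times$ by the set of vanishing coordinates. Each stratum is fixed
pointwise by a factor of $C_n^n$, so $\alpha$ does not occur in its cohomology.
Thus $\Lambda=H^*(X)_\alpha=\C\omega$.

Let $X^\circ\subset X^\times$ be the preimage of $D^\circ$. The projective
variety $X\setminus X^\circ$ has dimension less than $n-2$, so its Hodge numbers
$h^{a,b}$ vanish for $a\geq n-2$ \cite[8.2.4]{Hodge}. The class $\omega$, of type
$(n-2,0)$, therefore restricts to zero on it, and so comes from
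$H_c^{n-2}(X^\circ)_\alpha=H^{n-2}_c(D^\circ)_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{milnor}]
We begin with complete flags. The complex $R\pi_!\C$ has constant cohomology
sheaves on the contractible space $\ft$, so it is the direct sum of their
shifts. Hence the Leray spectral sequences
\[
H_c^a(D)\otimes H^k_c(E)\Rightarrow H_c^{a+k}(Y'),\qquad
H_c^a(D^\circ)\otimes H^k_c(E)\Rightarrow H_c^{a+k}(Y^\circ)
\]
degenerate. The second is $W$-equivariant. Both are $C_n$-equivariant, and $C_n$
acts trivially on $H^k_c(E)=H^0(\ft,R^k\pi_!\C)$ because it acts through the
connected group $\Gm$. As $D^\circ$ is smooth and affine, $H_c^a(D^\circ)=0$ for
$a<n-2$. So the edge maps give a commutative square
\[
\begin{CD}
H_c^{k+n-2}(Y^\circ)_\xi @>>> H_c^{n-2}(D^\circ)_\xi\otimes H^k_c(E)\\
@V{j}VV @VVV\\
H_c^{k+n-2}(Y)_\xi @>{\sim}>> \Lambda\otimes H_c^k(E).
\end{CD}
\]
Here $j$ is extension by zero, and the bottom arrow is an isomorphism of Galois
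modules by Lemmas \ref{cyclic} and \ref{fermat}. The top arrow is onto by
degeneration, the right arrow is onto by Lemma~\ref{fermat}, and both commute
with $W$. Use the bottom arrow to let $W$ act on $H_c^*(Y)_\xi$. Then $j$ is
\emph{surjective and $W$-equivariant}.

Let $\rho:Y\to Y_\bmu$ be the proper map that forgets part of the flag. Since $W$
acts on $\Lambda$ by $\epsilon$, it remains to show that $\rho^*$ identifies
$H_c^*(Y_\bmu)_\xi$ with the $W_\bmu$-invariants in $H_c^*(Y)_\xi$.

The map $\rho$ is a base change of
$\tilde\rho:\tilde\fg_{1^\vv}\to\tilde\fg_\bmu$, where
$\tilde\fg_\bmu=\{(X,F)\in\fg\times\cF_\bmu\mid X\in\fp_F\}$. This is a proper map
between connected complex manifolds of the same dimension, and over the regular
semisimple elements it is a covering with group $W_\bmu$. Poincar\'e duality
gives a transfer $R\tilde\rho_*\C\to\C$, equal over those elements to summation
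along the fibres. Its composite with $\C\to R\tilde\rho_*\C$ is an endomorphism
of the constant sheaf, hence a scalar, and this scalar must be $|W_\bmu|$. By
proper base change we obtain $\rho_*:H_c^*(Y)\to H_c^*(Y_\bmu)$ with
$\rho_*\rho^*=|W_\bmu|$, compatible with the transfer of the covering
$Y^\circ\to Y_\bmu^\circ$. In particular $\rho^*$ is injective.

Let $c\in H_c^*(Y_\bmu)_\xi$ and write $\rho^*c=j(c')$. Then $|W_\bmu|\,c$ is the
extension by zero of $\rho_*c'$. So
$H_c^*(Y^\circ_\bmu)_\xi\to H_c^*(Y_\bmu)_\xi$ is onto. Since
$Y_\bmu^\circ=Y^\circ/W_\bmu$, we conclude that
\[
\rho^*H_c^*(Y_\bmu)_\xi=j\big(\rho^*H_c^*(Y^\circ_\bmu)_\xi\big)
=j\big(H_c^*(Y^\circ)_\xi^{W_\bmu}\big)=H_c^*(Y)_\xi^{W_\bmu}.\qedhere
\]
\end{proof}

\subsection{Kac polynomials}

In this subsection and the next, $q\equiv1\pmod n$, and $G$, $R$, $\cF_\bmu$ and
so on stand for their sets of $\F_q$-points whenever we count or sum over them.
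Let $\theta$ be any character of $\F_q^\times$ of order $n$, and put
$\theta(0)=0$.

\begin{proposition}\label{kac}
For $\bmu\in\cP_\vv$ we have
\begin{equation}\label{burnside}
A_\bmu(q)=\frac1{|G|}\sum_{(x,F)\in R\times\cF_\bmu}\ \sum_{g\in\Aut(x,F)}
\theta(\det g),
\end{equation}
where $\Aut(x,F)$ is the stabilizer in $G$. Moreover
$A_\bmu=\langle\bH,h_\bmu\rangle$.
\end{proposition}

\begin{proof}
Restrict an indecomposable representation of dimension $\vv_\bmu$ to a leg
together with its base vertex $i$, and decompose the restriction into interval
modules. An interval not containing $i$ would split off from the whole
representation. Hence all maps along the legs are injective, and $A_\bmu(q)$
counts the absolutely indecomposable $G$-orbits in $R\times\cF_\bmu$.

The right side of \eqref{burnside} counts the orbits for which
$\theta\circ\det$ is trivial on $\Aut(x,F)$. If $(x,F)$ has a summand with
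underlying space of dimension $0<s<n$, then scaling this summand by $t$ has
determinant $t^s$, and the orbit is not counted. Otherwise the endomorphism ring
is local, with residue field $\F_{q^e}$ say. A composition series of $V$ over
this ring shows that $\det g=\Nm(\bar g)^{n/e}$, where $\bar g$ is the residue of
$g$ and $\Nm$ is the norm to $\F_q$. The norm is onto, so the orbit is counted
exactly when $e=1$, that is, when it is absolutely indecomposable. This proves
\eqref{burnside}.

Now sum over $g$ first. A conjugacy class in $G$ assigns a multi-partition
$(\nu^i)$ to each Frobenius orbit $a\subset\overline\F_q^\times$, namely the
Jordan type of its $a$-primary part. The determinant, the centralizer, the fixed
space $R^g$ and the $g$-stable flags all decompose along the primary parts. For
finite modules over a discrete valuation ring with residue field $\F_q$, the
following facts are standard \cite[II.1, III.3, III.6]{Mac}. There are
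$q^{\langle\nu,\nu'\rangle}$ homomorphisms between modules of types $\nu$ and
$\nu'$. The denominator in \eqref{series} counts the automorphisms of a tuple of
modules of types $\nu^i$. The coefficient of $x_1^{l_1}x_2^{l_2}\cdots$ in
$\tilde H_\nu$ counts the chains of submodules, in a module of type $\nu$, whose
successive quotients have lengths $l_1,l_2,\dots$. It follows that $A_\bmu(q)$
is the coefficient of the monomial $\x^\bmu$ in
\[
\Pi:=\prod_a\Xi\big(\theta(\Nm a)\,\x^{|a|};q^{|a|}\big),
\]
where $\Nm a$ is the product of the elements of $a$. Let $L_k$ be the part of
$\Log\Xi$ of total degree $k$ in $\x$. Collecting terms with $e|a|=m$, we find
\begin{align*}
\log\Pi&=\sum_a\sum_{e,k\geq1}\frac{\theta(\Nm a)^{ek}}{e}\,
 L_k(\x^{e|a|};q^{e|a|})\\
&=\sum_{m,k\geq1}\frac{L_k(\x^m;q^m)}m
 \sum_{c\in\F_{q^m}^\times}\theta\big(\Nm_{\F_{q^m}/\F_q}c\big)^k .
\end{align*}
The last sum vanishes for $k<n$. So $\Pi=1+(q-1)L_n$ modulo terms of degree
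greater than $n$, and $A_\bmu(q)$ is the coefficient of $\x^\bmu$ in $\bH$. This
coefficient is $\langle\bH,h_\bmu\rangle$. The equality holds for infinitely many
$q$, hence identically.
\end{proof}

\subsection{Counting points over finite fields}

\begin{proposition}\label{sum}
Put
\[
\Sigma_\bmu:=\sum_{(z,F)\in Z_\bmu}\theta(\det\Phi(z)),\qquad
\Sigma:=\sum_{\tau\in\ft}\theta(\tau_1\cdots\tau_n).
\]
Then $\Sigma\neq0$ and $\Sigma_\bmu=\Sigma\cdot|\bar G|\,q^dA_\bmu(q)$.
\end{proposition}

\begin{proof}
Fix a non-trivial additive character $\psi$ of $\F_q$. The Gauss sums
$\mathcal G(\theta)=\sum_t\theta(t)\psi(t)$ satisfy
$\mathcal G(\theta)\mathcal G(\bar\theta)=\theta(-1)q$. Put
$N=\sum_i\binom{v_i}2$. We claim that for $F\in\cF_\bmu$ and $X\in\fg$,
\begin{equation}\label{gauss}
f(X):=\sum_{g\in P_F}\bar\theta(\det g)\,\psi(\Tr gX)=
\begin{cases}
q^N\mathcal G(\bar\theta)^n\,\theta(\det X)&\text{if }X\in\fp_F,\\
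0&\text{otherwise.}
\end{cases}
\end{equation}
The substitution $g\mapsto g+u$ with $u\in\fu_F$ shows that $f$ vanishes outside
$\fp_F$. On $\fp_F$ it depends only on $X$ modulo $\fu_F$, so we may take $X$ to be
block diagonal. Clearly $f(hX)=\theta(\det h)f(X)$ for $h\in P_F$. If $X$ is
singular, there are block diagonal $h$ of any non-zero determinant with $hX=X$,
so $f(X)=0$. It remains to compute $f(1)$. Refine $F$ to a complete flag $F'$,
substitute $g\mapsto(1+u)g$, and average over $u\in\fu_{F'}$. Only the $g$ in the
Borel subgroup $P_{F'}$ survive, and their sum is
$q^N\mathcal G(\bar\theta)^n$. This proves \eqref{gauss}.

Put $X=\Phi(x,y)$ in \eqref{gauss} and sum over all $x$, $y$ and $F$. By
\eqref{adj}, the sum of $\psi(\Tr g\Phi(x,y))$ over $y$ is $|R|$ if $g$ fixes $x$
and is zero otherwise. So \eqref{burnside}, applied to $\bar\theta$, gives
\[
q^N\mathcal G(\bar\theta)^n\,\Sigma_\bmu=|R|\,|G|\,A_\bmu(q).
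\]
On the other hand, as $\theta^n=1$,
\[
\Sigma=\frac1q\sum_{c\in\F_q}\Big(\sum_t\theta(t)\psi(ct)\Big)^n
=\frac{q-1}q\,\mathcal G(\theta)^n
=\frac{(q-1)q^{n-1}}{\mathcal G(\bar\theta)^{n}}.
\]
Divide the two formulas, and note that $|G|=(q-1)|\bar G|$ and that
$d=\dim R-N-n+1$ by \eqref{dim}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Choose a prime of $K$ outside a suitable finite set. Then
Proposition~\ref{family} applies, $C_n$ embeds in the residue field $\F_{q_0}$,
and reduction preserves the cohomology of $Y_\bmu$, $D$ and $\bar G$ \cite{SGA}.
Let $q=q_0^m$ and let $\Fr$ be the Frobenius over $\F_q$. Traces on graded
spaces will be alternating sums. The Grothendieck trace formula gives
\[
\Tr\big(\Fr,H_c^*(Y_\bmu)_\xi\big)=\frac1n\sum_{\zeta\in C_n}\xi(\zeta)\,
\#\{p\in Y_\bmu(\overline\F_q)\mid\Fr(p)=\zeta\cdot p\}.
\]
Given $c\in\F_q^\times$, choose $t$ with $t^n=c$ and put
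$\zeta=t^{1-q}=c^{(1-q)/n}$. Then $p\mapsto t\cdot p$ is a bijection from the set
counted on the right to the set of $\F_q$-points of $Z_\bmu$ with $\det\Phi=c$.
Each $\zeta$ arises from $(q-1)/n$ values of $c$. The trace is therefore
$\Sigma_\bmu/(q-1)$, for the character $\theta(c)=\xi(c^{(1-q)/n})$ of order $n$.
In the same way $\Tr(\Fr,\Lambda)=\Sigma/(q-1)$.

Put $U^k=(H_c^k(\cQ)\otimes\epsilon)^{W_\bmu}$. Theorem~\ref{milnor} and
\eqref{bundle} now give $\Sigma_\bmu=\Sigma\cdot|\bar G(\F_q)|\Tr(\Fr,U^*)$. By
Proposition~\ref{sum},
\[
\sum_k(-1)^k\Tr(\Fr,U^k)=q^dA_\bmu(q)\qquad\text{for all }q=q_0^m,\ m\geq1.
\]
The functions $m\mapsto\beta^m$, for distinct $\beta\in\C^\times$, are linearly
independent. By Proposition~\ref{family}, eigenvalues from different degrees $k$
cannot cancel. Hence $U^k=0$ for odd $k$, and
\[
A_\bmu(q)=\sum_i\dim(U^{2i})\,q^{i-d}.
\]
The case $\bmu=1^\vv$ shows that $\cQ$ has no odd cohomology. For any $W$-module
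$M$ with Frobenius characteristic $\ch M$, we have
$\dim M^{W_\bmu}=\langle\ch M,h_\bmu\rangle$. So by Proposition~\ref{kac} the
symmetric function
\[
\sum_i\ch\big(H_c^{2i}(\cQ)\otimes\epsilon\big)\,q^{i-d}
\]
has the same pairing as $\bH$ with every $h_\bmu$, $\bmu\in\cP_\vv$. These
$h_\bmu$ span the same space as the $s_\bmu$, and pairing with $s_\bmu$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Kac's theorem \cite[\S\S1.10, 1.15]{Kac} says that $A_\bmu$ is monic of degree
$d_\bmu$ if $\vv_\bmu$ is a root, and is zero otherwise. A root $\vv_\bmu$ is
real exactly when $d_\bmu=0$. Expanding $h_\bmu$ in Schur functions,
Proposition~\ref{kac} gives
\[
A_\bmu=\bH^s_\bmu+\sum_{\bla\rhd\bmu}K_{\bla\bmu}\,\bH^s_\bla ,
\]
where $\rhd$ is the strict dominance order on $\cP_\vv$ and the
$K_{\bla\bmu}\geq0$ are products of Kostka numbers. By (i) all terms have
non-negative coefficients. Thus $\bH^s_\bmu=0$ unless $\vv_\bmu$ is a root, and
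$\deg\bH^s_\bla\leq d_\bla$ for every $\bla$. Since
$2\dim\cF_\bmu=\sum_iv_i^2-\sum_{i,j}(\mu^i_j)^2$, we have $d_\bla<d_\bmu$ for
$\bla\rhd\bmu$. So when $\vv_\bmu$ is a root, the leading term $q^{d_\bmu}$ of
$A_\bmu$ is also the leading term of $\bH^s_\bmu$.
\end{proof}

\section{DT-invariants}\label{dt}

In the normalization of \cite[\S3.2]{HLV}, the invariants of the double of
$\Gamma$ are defined by
\begin{equation}\label{dtdef}
\sum_{\vv\neq0}\DT_\vv(q)(-1)^{|\vv|}T^\vv=(q-1)\Log\sum_\vv
\frac{q^{\sum_{i\to j\in\Omega}v_iv_j-\sum_i\binom{v_i+1}2}}
{\prod_i\prod_{j=1}^{v_i}(1-q^{-j})}\,(-1)^{|\vv|}T^\vv .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\bmu=((v_1),\dots,(v_r))$ we have $\Gamma_\bmu=\Gamma$, $s_\bmu=h_\bmu$ and
$\chi^\bmu=1$. The formula for $A_\vv$ thus follows from Proposition~\ref{kac}
and Theorem~\ref{main}~(i).

The substitution $p_k(\x_i)\mapsto-T_i^k$ on power sums commutes with $\Log$. It
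sends $s_{1^\vv}$ to $(-1)^{|\vv|}T^\vv$ and every other $s_\bmu$ to zero. As the
matrix $(K_{\lambda\nu}(t))$ is unitriangular, it sends $\tilde H_\nu(\x_i;q)$ to
$q^{\binom m2}(-T_i)^m$ if $\nu=(1^m)$, and to zero otherwise. It therefore turns
\eqref{series} into \eqref{dtdef}, and $\DT_\vv=\bH^s_{1^\vv}$. Now apply
Theorem~\ref{main}~(i) with $\chi^{1^\vv}=\epsilon$.
\end{proof}

\section{An example}

Let $\Gamma$ have one vertex and one loop, and let $\vv=2$, so that $d=2$. The
absolutely indecomposable matrices are the Jordan blocks, whence $A_{(2)}=q$. A
pair of a matrix and a line is absolutely indecomposable when the line is
cyclic or is the eigenline of a Jordan block, whence $A_{(1,1)}=q^2+q$. By
Proposition~\ref{kac}, the part of $\bH$ of degree two is
$q\,s_{(2)}+q^2s_{(1,1)}$.

If $[x,y]=\mathrm{diag}(t,-t)$ with $t\neq0$, then the traceless parts of $x$ and
$y$ are off-diagonal. Taking invariants of the diagonal torus, one finds that
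$\cQ$ is the product of $\C^2$ with the quadric $a^2+bc=t^2$. Its compactly
supported cohomology consists of lines in degrees $6$ and $8$. The monodromy as
$t^2$ turns around zero is $-1$ on the first line, by the Picard--Lefschetz
formula, and is $1$ on the second. This agrees with Theorem~\ref{main}. Here
$D$ consists of two points, exchanged both by $W$ and by $C_2$, which is the
simplest instance of the sign in Lemma~\ref{fermat}.

\end{document}
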